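\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\drop}{\mathrm{drop}}
\newcommand{\oPhi}{\overline{\Phi}}

\title{The Approximation Threshold of Min-max Submodular Ranking\\ for Multiple Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In min-max submodular ranking, each of $k$ agents owns weighted monotone submodular functions on a common set of $n$ elements. One ordering of the elements must keep the total weighted cover time of every agent small. Chen, Im, Moseley, Xu and Zhang gave an $O(\ln(1/\epsilon)\log(\min\{n,W\})\log k)$-approximation, where $\epsilon$ is the least non-zero marginal value and $W$ is the largest total weight of an agent. They also proved $\Omega(\log k+\ln(1/\epsilon))$-hardness.

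This paper closes the gap. We give a deterministic algorithm whose ratio, up to lower-order terms, is $(\sqrt{\ln k}+\sqrt{\ln(1/\epsilon)})^2$ when $k\ge1/\epsilon$ and $2\ln(k/\epsilon)$ otherwise. We then characterize the optimal leading constant for every fixed proportion between $\ln k$ and $\ln(1/\epsilon)$. It is the value of a game, it can be approached in polynomial time, and it cannot be beaten unless $\mathrm{NP}\subseteq\mathrm{BPP}$. The threshold is at least $4/5$ of the ratio above, and a term of order $\sqrt{\ln k\cdot\ln(1/\epsilon)}$ is unavoidable.
\end{abstract}

\section{Introduction}

Azar and Gamzu \cite{AG11} introduced submodular ranking (SR), in which a ground set is ordered so that given submodular functions reach their maximum values early on average. Each function can be viewed as a type of client, who reads a list from the top until she is satisfied.

An ordering that is good on average can serve one group of clients badly. For this reason Chen, Im, Moseley, Xu and Zhang \cite{CIMXZ23} considered $k$ instances of SR on one ground set, and asked for an ordering that minimizes the largest of the $k$ objectives. Their approximation ratio is a product of three logarithms, while their lower bound is a sum of two. They left the tight ratio open.

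\subsection{Problem Definition}

An instance of min-max submodular ranking for multiple agents (SRMA) has a ground set $U=[n]$ and $k$ agents. Agent $i$ owns a collection $\cF_i$ of at most $m$ monotone submodular functions $f:2^U\to[0,1]$ with $f(U)=1$, given by value oracles. Each function has a weight $w_f\ge1$. We treat the collections as disjoint and discard functions with $f(\emptyset)=1$.

For a permutation $\pi$, let $\pi_t$ be the set of its first $\lfloor t\rfloor$ elements. The cover time $\cov(f,\pi)$ is the least integer $t$ with $f(\pi_t)=1$. The cost of $\pi$ is
\[
\max_{i\in[k]}\ \sum_{f\in\cF_i}w_f\cdot\cov(f,\pi),
\]
and $\opt$ is the minimum cost. Let $W=\max_i\sum_{f\in\cF_i}w_f$. All costs lie in $[W,nW]$, so every permutation is an $n$-approximation. All non-zero marginal values are at least $\epsilon$. In particular, $f(S)<1$ implies $1-f(S)\ge\epsilon$. We assume that $\epsilon$ is known; otherwise one can try every value of $\lceil\ln(1/\epsilon)\rceil$ up to $n$.

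\subsection{Applications}

\paragraph{Decision Trees with Multiple Distributions.}
Identifying one of $m$ hypotheses by a fixed sequence of tests, under the worst of $k$ priors, is an instance of SRMA with $\epsilon=1/(m-1)$ \cite{CIMXZ23}. We obtain an $O(\log k+\log m)$-approximation for it.

\paragraph{Min-sum Set Cover with Multiple Groups.}
If each client is satisfied by any one element of her set, then $\epsilon=1$ and our ratio is $(1+o(1))\ln k$. This is optimal unless P${}={}$NP, because the problem contains set cover with $k$ points \cite{CIMXZ23,DS14}.

\subsection{Our Contributions}

For $a,b\ge0$ define
\[
\oPhi(a,b)=\inf_{0<\lambda\le1}(1+\lambda)\Big(a+\frac b\lambda\Big)=
\begin{cases}(\sqrt a+\sqrt b)^2&\text{if }b\le a,\\ 2(a+b)&\text{if }b\ge a.\end{cases}
\]
Our first result is a deterministic polynomial-time algorithm with ratio $(1+o(1))\,\oPhi(\ln k,\ln(1/\epsilon))$ as $k/\epsilon\to\infty$ (Theorem~\ref{thm:main}). The ratio is always $O(1+\log k+\ln(1/\epsilon))$. This matches the lower bound of \cite{CIMXZ23} and answers their question.

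The earlier algorithm appends elements in phases, and pays a logarithm for each of its two nested loops. Ours may insert an element anywhere in the ordering. It is guided by a single potential that accounts for all agents and all time scales.

We next turn to the leading constant. We define a game with value $\Phi(a,b)$, and show that $\Phi(\ln k,\ln(1/\epsilon))$ is the approximation threshold of SRMA whenever $\ln k$ and $\ln(1/\epsilon)$ grow in a fixed proportion (Theorem~\ref{thm:threshold}). We do not have a closed form for $\Phi$, but we prove (Theorem~\ref{thm:estimates}) that
\[
\max\Big\{\frac45\oPhi(a,b),\ \big(\sqrt a+\sqrt{b/2}\big)^2,\ 2(a+b)-\frac{2a^2}{a+b}\Big\}\le\Phi(a,b)\le\oPhi(a,b).
\]
Thus our first algorithm is asymptotically within a factor $5/4$ of the best possible, and this factor tends to $1$ as either logarithm dominates the other. Moreover, $\Phi(a,b)=a+\Theta(\sqrt{ab})$ for $b\le a$. Hence, unless $\mathrm{NP}\subseteq\mathrm{BPP}$, there is no constant $c$ for which the ratio $(1+o(1))\ln k+c\ln(1/\epsilon)$ is achievable.

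\subsection{Related Works}

\paragraph{Submodular Ranking and Cover.}
For one agent, the normalized greedy algorithm of \cite{AG11} has ratio $4\ln(1/\epsilon)+8$; see also \cite{INZ16}. Running it on the union of all collections gives the ratio $4k\ln(1/\epsilon)+8k$ for SRMA \cite{CIMXZ23}, and we use this as a starting point. We know of no improvement of the main bound of \cite{CIMXZ23}. If every agent has a single function of unit weight, the problem is submodular cover, and Wolsey's algorithm \cite{Wol82} has ratio $1+\ln(k/\epsilon)$.

\paragraph{Algorithmic Tools.}
Spreading a schedule over time by a kernel is due to Bansal, Batra, Farhadi and Tetali \cite{BBFT21}. Up to scaling, the case $\lambda=1$ of our kernel is the one used by Bhangale and Zhang \cite{BZ26} for min latency set cover. We apply kernels to the unknown optimum and only in the analysis, as in Young's oblivious rounding \cite{You95}. Choosing a position at random and an element greedily is in the spirit of \cite{BFNS14}, and we derandomize by pessimistic estimators \cite{Rag88}. Proposition~\ref{pro:step} uses the projection inequality for relative entropy, as in \cite{HW01}. The restarts in Section~\ref{sec:tight} are a perceptron version of round-or-separate, which Gupta and Levin \cite{GL20} applied to submodular cover.

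\paragraph{Hardness of Covering.}
Our reduction follows the composition of label cover with partition systems \cite{LY94,Fei98,Mos15,DS14}. The partition system is replaced by a gadget with three layers: agents, functions and points. Hiding a vertex inside a tuple is a standard device; see, e.g., \cite{Mos14}.

\section{Warm-up: Greedy Insertion into Levels}\label{sec:warm}

This section sets up a procedure shared by both of our algorithms. Fix an accuracy $\delta\in(0,1/2]$. Let $\pi^*$ be optimal and let $t_f=\cov(f,\pi^*)$. We guess $T$ with $\opt\le T\le(1+\delta)\opt$ by trying the values $W(1+\delta)^h$ and keeping the best outcome. We are also given a permutation $\pi^0$ of cost at most $AT$, where $A\ge1$.

\paragraph{Levels.}
Let $\ell_h=\delta(1+\delta)^h$, and let $H$ be the least index with $\ell_H\ge n$. The set of \emph{levels} is $\cL=\{\ell_0,\dots,\ell_H\}$. A \emph{random level} is at most $s$ with probability $s/\ell_H$, for each $s\in\cL$. A \emph{layout} $R$ is a multiset of pairs in $U\times\cL$. Let $|R|_s$ be the number of its pairs of level at most $s$, and let $R(s)$ be the set of elements in these pairs.

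\paragraph{Demands.}
A \emph{demand} of agent $i$ is a pair $x=(f,s)$ with $f\in\cF_i$, $s\in\cL$ and $s<\cov(f,\pi^0)$. Its \emph{deficit} is $d_x(R)=1-f(R(s))$. It is \emph{open} if $d_x(R)>0$, and in that case we put
\[
\gamma_x(e)=\frac{f(R(s)\cup\{e\})-f(R(s))}{1-f(R(s))}.
\]
Adding $(e,s')$ to $R$ multiplies $d_x$ by $1-\gamma_x(e)$ if $s'\le s$, and leaves it unchanged otherwise. By submodularity,
\begin{equation}\label{eq:sub}
\sum_{t\le t_f}\gamma_x(\pi^*(t))\ge1.
\end{equation}
Let $\tau_f$ be the largest $s$ such that $(f,s)$ is an open demand, or $0$ if there is none. Agent $i$ is \emph{late} if $\sum_{f\in\cF_i}w_f\tau_f\ge T$. Put $\nu(f,s)=w_fs/T$ and $V=2A/\delta$. Let $P_i$ be the polytope of probability distributions $\mu$ on the demands of agent $i$ that satisfy
\[
\sum_s\frac{\mu(f,s)}{s}\le\frac{w_f}{T}\qquad\text{for all }f\in\cF_i.
\]

\begin{fact}\label{fac:basic}
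(i) The demands of one agent have total $\nu$-mass at most $V$.
(ii) Every $\mu\in P_i$ satisfies $\mu\le\nu$ and $\E_{(f,s)\sim\mu}[t_f/s]\le1$.
(iii) If agent $i$ is late, then some $\mu\in P_i$ is supported on open demands.
\end{fact}

\begin{proof}
The levels below $\cov(f,\pi^0)$ sum to at most $2\cov(f,\pi^0)/\delta$, which gives (i). For (ii), note that $\E_\mu[t_f/s]\le\sum_fw_ft_f/T\le1$. For (iii), take $\mu(f,\tau_f)$ proportional to $w_f\tau_f$.
\end{proof}

Algorithm~\ref{alg:insert} takes a rate $\beta$, makes $J=\lceil\beta\ell_H\rceil$ insertions, and is guided by non-negative potentials $\Psi_0,\dots,\Psi_J$. It avoids crowding the low levels by means of the penalty
\[
\Pi_q(R)=\sum_{s\in\cL}(1+\delta)^{|R|_s-(1+2\delta)Js/\ell_H}\Big(1+\frac{\delta s}{\ell_H}\Big)^{J-q}.
\]

\begin{algorithm}[ht]
\caption{Greedy Insertion}\label{alg:insert}
\begin{algorithmic}[1]
\STATE $R\leftarrow\emptyset$.
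\FOR{$q=1,\dots,J$}
\STATE Add to $R$ a pair $(e,s)$ that minimizes $\Psi_q(R+(e,s))+\Pi_q(R+(e,s))$.
\ENDFOR
\RETURN the elements, sorted by the first level $s$ at which they belong to $R(s)\cup\pi^0_s$.
\end{algorithmic}
\end{algorithm}

Step $q$ is \emph{sound} if the layout $R$ before it satisfies $\E_s\min_e\Psi_q(R+(e,s))\le\Psi_{q-1}(R)$, where $s$ is a random level.

\begin{lemma}\label{lem:insert}
Suppose that $\beta\ge\delta^{-3}\ln(8/\delta)$, that $\Psi_0(\emptyset)\le1/4$, and that all steps are sound. Then the final layout has $\Psi_J(R)<1$. If no agent is late in this layout, the output has cost at most $(1+2\delta)^2(\beta+2)T$.
\end{lemma}

\begin{proof}
We have $(1+2\delta)\ln(1+\delta)-\delta\ge\delta^2$ and $\ell_h\ge\delta(1+h\delta)$. Hence
\[
\Pi_0(\emptyset)\le\sum_he^{-\delta^2\beta\ell_h}\le\frac{e^{-\delta^3\beta}}{1-e^{-\delta^4\beta}}\le\frac14 .
\]
The value $\Pi_q(R+(e,s))$ does not depend on $e$, and its mean over a random level is $\Pi_{q-1}(R)$. So a sound step does not increase $\Psi+\Pi$, and this sum ends at most $1/2$. In particular $\Psi_J(R)<1$, and $|R|_s\le(1+2\delta)(\beta+1)s$ for every level $s$. The set $R(s)\cup\pi^0_s$ is therefore a prefix of the output of length at most $(1+2\delta)(\beta+2)s$. It covers $f$ when $s=\max\{(1+\delta)\tau_f,\delta\}$. For an agent who is not late, these levels have weighted sum at most $(1+\delta)T+\delta W\le(1+2\delta)T$.
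\end{proof}

Exact arithmetic is not needed. Evaluating all quantities within a factor $1\pm1/(100J)$ inflates the final value of $\Psi+\Pi$ by less than a factor $2$, which the proof tolerates.

To prove that a step is sound, we compare it with a fractional use of $\pi^*$. For a non-decreasing function $c$ on a discrete set of levels, $\Delta c(s)$ denotes its increment at $s$. At the first level this is the value of $c$.

\begin{lemma}\label{lem:compare}
Let $\Psi$ be a non-decreasing function of the deficits, and let $\drop(e,s)=\Psi(R)-\Psi(R+(e,s))$. Let $z:[n]\times\cL\to\R_{\ge0}$ be non-decreasing in $s$, with $\sum_tz(t,s)\le Is$ for all $s$. Then
\[
\E_s\max_e\drop(e,s)\ge\frac1{I\ell_H}\sum_{t,s}\Delta z(t,s)\,\drop(\pi^*(t),s).
\]
\end{lemma}

\begin{proof}
The function $s\mapsto\max_e\drop(e,s)$ is non-negative and non-increasing. The weights $\Delta z/(I\ell_H)$ put mass at most $s/\ell_H$ on the levels up to $s$. The claim follows by summation by parts.
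\end{proof}

\section{Entropic Greedy for SRMA}\label{sec:alg}

A late agent gives a distribution in $P_i$ on demands with positive deficits. Our potential is a soft maximum over all such distributions:
\[
\phi_i(R)=\max_{\mu\in P_i}\ \prod_{x:\,\mu(x)>0}\Big(\frac{\nu(x)\,d_x(R)^\delta}{\mu(x)}\Big)^{\mu(x)}.
\]
If no $\mu\in P_i$ is supported on open demands, then $\phi_i(R)=0$. Otherwise $\ln\phi_i(R)$ is the maximum of a concave function over an explicit polytope. It can thus be computed to the required accuracy in polynomial time.

For a parameter $\lambda\in(0,1]$, \emph{entropic greedy} is Algorithm~\ref{alg:insert} with
\begin{gather*}
\Psi(R)=\epsilon^{-1/\lambda}\sum_{i=1}^k\phi_i(R)^{1/(\lambda\delta)},\qquad
\Psi_q=(1-\theta)^{J-q}\,\Psi,\qquad
\theta=\frac1{(1+\delta)(1+\lambda)\ell_H},\\
\beta=\max\Big\{\delta^{-3}\ln\frac8\delta,\ \ (1+\delta)(1+\lambda)\Big(\ln(4k)+\frac{\ln(1/\epsilon)+\delta^{-1}\ln V}{\lambda}\Big)\Big\}.
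\end{gather*}
Since $\beta$ depends on the quality of $\pi^0$, we run the algorithm twice. The first run starts from normalized greedy, and the second starts from the output of the first.

\section{Analysis}

\begin{theorem}\label{thm:main}
Let $L=2+\ln(k/\epsilon)$. There is a deterministic polynomial-time algorithm for SRMA with approximation ratio
\[
\oPhi\big(\ln k,\ln(1/\epsilon)\big)+O\big(L^{2/3}\ln^{1/3}L\big).
\]
\end{theorem}

The theorem rests on the following key lemma, which says that every step of entropic greedy is sound.

\begin{lemma}\label{lem:key}
Every layout $R$ satisfies $\E_s\min_e\Psi(R+(e,s))\le(1-\theta)\Psi(R)$.
\end{lemma}

We derive the theorem first and prove the lemma afterwards.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $L\le n$, so $J$ is polynomial. By the weighted AM--GM inequality and Fact~\ref{fac:basic}(i), $\phi_i(\emptyset)\le V$. The choice of $\beta$ then gives
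\[
\Psi_0(\emptyset)\le e^{-\theta J}k\,\epsilon^{-1/\lambda}V^{1/(\lambda\delta)}\le1/4 .
\]
If agent $i$ is late, Fact~\ref{fac:basic}(ii) and (iii) give $\phi_i(R)\ge\epsilon^\delta$, and hence $\Psi(R)\ge1$. By Lemmas~\ref{lem:insert} and~\ref{lem:key}, no agent is late at the end. One run therefore has ratio at most $(1+\delta)(1+2\delta)^2(\beta+2)$.

In the first run, take $\delta=1/2$, $\lambda=1$ and $A=4k\ln(1/\epsilon)+8k$. Then $\ln V=O(L)$, and the ratio is $O(L)$. This proves the theorem for bounded $L$.

For large $L$, make a second run with $A=O(L)$ and $\delta=(\ln L/L)^{1/3}$, so that $\delta^{-3}\ln(8/\delta)\le L$. Put $a'=\ln(4k)$, $b'=\ln(1/\epsilon)+\delta^{-1}\ln V$ and $\lambda=\min\{1,\sqrt{b'/a'}\}$. Then $\beta=(1+\delta)\oPhi(a',b')$. We have $\partial_a\oPhi\le2$ and $\partial_b\oPhi\le2+\sqrt{a/b}$. As $\delta^{-1}\ln V=O(L^{1/3}\ln^{2/3}L)$, it follows that $\oPhi(a',b')-\oPhi(\ln k,\ln(1/\epsilon))=O(L^{2/3}\ln^{1/3}L)$. The remaining loss, $O(\delta L)$, is of the same order.
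\end{proof}

Lemma~\ref{lem:key} needs two propositions. The first shows that we may concentrate on any $\lambda$-fraction of the maximizing distribution.

\begin{proposition}\label{pro:step}
Let $\mu$ attain $\phi_i(R)>0$, and let $\mu'\le\mu/\lambda$ be a probability distribution. Suppose that $R'$ has deficits $d_x(R')=(1-\gamma_x)d_x(R)$ with $\gamma_x\in[0,1]$. Then
\[
\phi_i(R')^{1/(\lambda\delta)}\le\Big(1-\frac{\E_{\mu'}\gamma}{1+\delta}\Big)\phi_i(R)^{1/(\lambda\delta)}.
\]
\end{proposition}

\begin{proof}
We may assume $\phi_i(R')>0$. Let $\mu''$ attain it, and write $d=d(R)$. The logarithm of the objective for $R$ cannot increase as we move from $\mu$ towards $\mu''$. So the support of $\mu''$ lies in that of $\mu$, since otherwise the directional derivative is $+\infty$. Also $\sum(\mu''-\mu)\ln(\nu d^\delta/\mu)\le0$. Using this and Jensen's inequality,
\[
\ln\phi_i(R')=\sum\mu''\ln\frac{\nu d^\delta}{\mu}+\sum\mu''\ln\frac{\mu(1-\gamma)^\delta}{\mu''}
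\le\ln\phi_i(R)+\ln\E_\mu(1-\gamma)^\delta .
\]
Let $\bar\gamma=\E_{\mu'}\gamma$, $u=1-(1-\bar\gamma)^\delta$ and $v=u/\delta$. Since $\lambda\mu'\le\mu$, concavity gives
\[
\E_\mu(1-\gamma)^\delta\le1-\lambda+\lambda(1-\bar\gamma)^\delta=1-\lambda u\le e^{-\lambda\delta v}.
\]
It remains to show $\bar\gamma\le(1+\delta)(1-e^{-v})$. We have
\[
1-\bar\gamma=(1-u)^{1/\delta}\ge e^{-v}(1-u^2)^{1/\delta}\ge e^{-v}(1-\delta v^2),
\]
and the claim follows from $v^2\le e^v-1$.
\end{proof}

The second proposition concerns the non-increasing kernel
\[
\kappa_\lambda(r)=\begin{cases}1+\lambda(1-r)^{1/\lambda}&0\le r\le1,\\ 1-\big((r-1)/\lambda\big)^{1/\lambda}&1\le r\le1+\lambda,\\ 0&r\ge1+\lambda.\end{cases}
\]
Its integral is $1+\lambda$, so $\sum_{t\ge1}\kappa_\lambda(t/s)\le(1+\lambda)s$ for all $s>0$.

\begin{proposition}\label{pro:kernel}
Let $\mu$ be a distribution on a finite set, and let $r\ge0$ be a function with $\E_\mu r\le1$. Then some distribution $\mu'\le\mu/\lambda$ has $\E_{\mu'}\kappa_\lambda(r)\ge1$.
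\end{proposition}

\begin{proof}
Let $\lambda\mu'$ be the part of $\mu$ of mass $\lambda$ on which $r$ is smallest. Let $r'$ be the largest value of $r$ on its support. If $r'\le1$, we are done. Otherwise put $y=\min\{1,(r'-1)/\lambda\}$. From $\lambda\E_{\mu'}r+(1-\lambda)r'\le1$ we get $\E_{\mu'}[1-r]\ge(1-\lambda)y$. So it suffices to prove
\[
\kappa_\lambda(r)-1\ge y^{1/\lambda-1}\big(1-r-(1-\lambda)y\big)\qquad\text{for }0\le r\le r'.
\]
For $r\le1$, this is the AM--GM inequality $\lambda(1-r)^{1/\lambda}+(1-\lambda)y^{1/\lambda}\ge(1-r)y^{1/\lambda-1}$. For $r=1+\lambda u$ with $0\le u\le y$, it reads $u^{1/\lambda}\le y^{1/\lambda-1}(\lambda u+(1-\lambda)y)$, which is clear. In the remaining case $y=1$ and $r>1+\lambda$, and the right side is below $-1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $z(t,s)=\kappa_\lambda(t/s)$. Consider an agent with $\phi_i(R)>0$ and a maximizer $\mu$. By Fact~\ref{fac:basic}(ii), Proposition~\ref{pro:kernel} applies to $r(f,s)=t_f/s$ and yields $\mu'$. Let $\drop_i$ be the decrease in $\phi_i^{1/(\lambda\delta)}$. Then
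\begin{align*}
\frac{1+\delta}{\phi_i(R)^{1/(\lambda\delta)}}\sum_{t,s'}\Delta z(t,s')\,\drop_i(\pi^*(t),s')
&\ge\E_{x=(f,s)\sim\mu'}\sum_t\kappa_\lambda(t/s)\,\gamma_x(\pi^*(t))&&\text{[Proposition~\ref{pro:step}]}\\
&\ge\E_{(f,s)\sim\mu'}\,\kappa_\lambda(t_f/s)&&\text{[by \eqref{eq:sub}]}\\
&\ge1.&&\text{[Proposition~\ref{pro:kernel}]}
\end{align*}
Sum over the agents and apply Lemma~\ref{lem:compare} with $I=1+\lambda$.
\end{proof}

\section{Inapproximability Results and Tight Approximation}

In this section we identify the best leading constant. We begin with the game that defines it.

For $\alpha,c\in\R_{\ge0}^N$ and $\gamma\in[0,1]^N$, write $|\alpha|=\sum_j\alpha_j$ and, with $0^0=1$,
\[
\Gamma_\alpha(c,\gamma)=\int_0^\infty\Big(1-\prod_{j:\,c_j>y}(1-\gamma_j)^{\alpha_j}\Big)\,dy .
\]
This is non-decreasing in each argument, concave in $\alpha$, and independent of $c_j$ when $\gamma_j=0$. If $c_j=c(s_j)$ for a non-decreasing function $c$ of the level, then
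\begin{equation}\label{eq:lin}
\Gamma_\alpha(c,\gamma)=\sum_s\Delta c(s)\Big(1-\prod_{j:\,s_j\ge s}(1-\gamma_j)^{\alpha_j}\Big),
\end{equation}
which is linear in the function $c$. Finally, the AM--GM inequality gives
\begin{equation}\label{eq:amgm}
\Gamma_\alpha(c,\gamma)\ge\sum_j\mu'_jc_j\gamma_j\qquad\text{whenever }0\le\mu'\le\alpha\text{ and }|\mu'|\le1 .
\end{equation}

\begin{definition}
Fix $a,b>0$, and let $\N=\{1,2,\dots\}$.
\begin{itemize}
\item A \emph{plan} of rate $\rho$ is a map $\kappa:\N^2\to\R_{\ge0}$ such that $\kappa(t,s)$ is non-decreasing in $s$ and $\sum_t\kappa(t,s)\le\rho s$ for all $s$.
\item A \emph{profile} is a tuple $(s_1,\dots,s_N)\in\N^N$, for any $N$.
\item A \emph{response} to the profile is a finite list of \emph{items} $e$, each with a time $t(e)\in\N$ and a vector $\gamma(e)\in[0,1]^N$. We require $\sum_e\gamma_j(e)=1$ for all $j$, and $\frac1N\sum_jt_j/s_j\le1$, where $t_j=\max\{t(e):\gamma_j(e)>0\}$.
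\end{itemize}
The plan \emph{wins} if every profile has \emph{multipliers} $\alpha\in\R_{\ge0}^N$ such that all responses satisfy
\begin{equation}\label{eq:win}
\sum_e\Gamma_\alpha\big((\kappa(t(e),s_j))_j,\gamma(e)\big)\ge a+b|\alpha| .
\end{equation}
We call the left side the \emph{gain}. Let $\Phi(a,b)$ be the infimum of the rates of winning plans.
\end{definition}

A plan says how much effort is spent, by level $s$, on position $t$ of an unknown optimum. A profile lists $N$ demands of an agent, and a response says how the optimum covers them. Scaling a plan shows that $\Phi(ca,cb)=c\,\Phi(a,b)$.

We will also use limits of responses. A \emph{spread} of mass $\eta$ for coordinate $j$ at time $t$ consists of $M\to\infty$ items with $\gamma_j=\eta/M$ and all other coordinates zero. Its gain tends to $\alpha_j\eta\,\kappa(t,s_j)$, and \eqref{eq:win} remains valid with this value.

\begin{theorem}\label{thm:threshold}
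Fix $a,b,\rho>0$. Consider the instances of SRMA with $\ln k\le a\Lambda$ and $\ln(1/\epsilon)\le b\Lambda$, where $\Lambda$ is a given, sufficiently large parameter.
\begin{enumerate}
\item[(i)] If $\rho<\Phi(a,b)$, no randomized polynomial-time algorithm has ratio $\rho\Lambda$ unless $\mathrm{NP}\subseteq\mathrm{BPP}$. This holds even for explicitly given coverage functions.
\item[(ii)] If $\rho>\Phi(a,b)$, some deterministic polynomial-time algorithm has ratio $\rho\Lambda$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:estimates}
For all $a,b>0$,
\[
\max\Big\{\frac45\oPhi(a,b),\ \big(\sqrt a+\sqrt{b/2}\big)^2,\ 2(a+b)-\frac{2a^2}{a+b}\Big\}\le\Phi(a,b)\le\oPhi(a,b).
\]
\end{theorem}

\subsection{Inapproximability Results}

We prove Theorem~\ref{thm:threshold}(i). Fix $\rho<\rho'<\Phi(a,b)$, so that no plan of rate $\rho'$ wins. We turn this fact into finitely many certificates, build a gadget from them, and compose the gadget with label cover.

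\paragraph{Attacks.}
A \emph{tilted response} is a response with all $\gamma_j(e)<1$, together with numbers $y(e,s)\in(0,1]$ that equal $1$ for $s>\max_js_j$. Its costs against a plan $\kappa$ are
\[
Y_0=\sum_{e,s}\Delta\kappa(t(e),s)\,(1-y+y\ln y),\qquad
Y_j=\sum_{e}\sum_{s\le s_j}\Delta\kappa(t(e),s)\,y\ln\frac1{1-\gamma_j(e)}\quad(j\in[N]),
\]
where $y=y(e,s)$. An \emph{attack} is a profile together with a finitely supported distribution on its tilted responses.

\begin{lemma}\label{lem:attack}
There are $\zeta>0$ and a finite set $\mathcal A$ of attacks such that, for every plan of rate $\rho'$, some attack in $\mathcal A$ has $\E Y_0\le a-\zeta$ and $\E Y_j\le b-\zeta$ for all $j\in[N]$.
\end{lemma}

\begin{proof}
Fix a plan and a profile that has no multipliers for it. Suppose that no attack with this profile has $\E Y_0<a$ and all $\E Y_j<b$. By the separating hyperplane theorem, there is a non-zero $(\alpha_0,\alpha)\ge0$ such that all tilted responses satisfy
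\[
\alpha_0Y_0+\sum_j\alpha_jY_j\ge\alpha_0a+b|\alpha| .
\]
Letting $y\to0$ shows that $\alpha_0>0$, so we normalize $\alpha_0=1$. For $y(e,s)=\prod_{j:s_j\ge s}(1-\gamma_j(e))^{\alpha_j}$, the left side equals the gain, by \eqref{eq:lin}. Thus \eqref{eq:win} holds for responses with all $\gamma_j(e)<1$, and by continuity for all responses. This is a contradiction.

So each plan is defeated by some attack with a positive margin. The costs of an attack depend continuously on finitely many entries of the plan. The plans of rate $\rho'$ form a compact set in the product topology, so finitely many attacks and one margin suffice.
\end{proof}

By a small perturbation, all data in $\mathcal A$ may be taken rational. Let $D$ bound all times and levels $s_j$ in $\mathcal A$.

\paragraph{The Gadget.}
Let $C$ be a large constant, and let $\Sigma$ be a set of labels with $\ln|\Sigma|=O(\Lambda)$. The \emph{positions} form a grid with $D$ rows and $C$ columns. A \emph{random agent} is drawn from an attack as follows.
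\begin{enumerate}
\item For each label $\sigma$ independently, draw a tilted response. Place its items at distinct, uniformly random positions, with item $e$ in row $t(e)$.
\item For each $j\in[N]$, draw a list $E_j$ of $\lfloor e^{b\Lambda}\rfloor$ independent \emph{points}. A point $u$ maps labels to positions. Independently for each $\sigma$, it picks an item $e$ of the response of $\sigma$ with probability $\gamma_j(e)$, and $u(\sigma)$ is the position of that item.
\end{enumerate}
A \emph{selection} $\chi$ gives some of the labels one position and one level in $[D]$ each. It is \emph{legal} if, for all $s\le D$, at most $\rho'C\Lambda s$ labels have level at most $s$. An agent \emph{beats} $\chi$ if every $E_j$ contains a point $u$ such that $u(\sigma)$ differs from the position of $\sigma$ for all selected labels $\sigma$ of level at most $s_j$.

\begin{lemma}\label{lem:gadget}
Let $C$ be large enough, and draw $\lceil e^{(a-\zeta/4)\Lambda}\rceil$ independent agents from each attack in $\mathcal A$. With probability $1-o(1)$ as $\Lambda\to\infty$, every legal selection is beaten by one of them.
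\end{lemma}

\begin{proof}
Fix a legal $\chi$. Let $C\Lambda\,\kappa(t,s)$ be the number of labels selected in row $t$ with level at most $s$. Then $\kappa$ is a plan of rate $\rho'$. Draw an agent from the attack that Lemma~\ref{lem:attack} gives for $\kappa$.

Let $\sigma$ be selected in row $t$ with level $s$. Its \emph{outcome} is the pair (tilted response, item) that step 1 puts at the selected position, or ``empty''. If a tilted response has probability $p$, each of its items $e$ with $t(e)=t$ is the outcome with probability $p/C$. The outcomes of different labels are independent. Call their joint law $P$.

Define a product law $P'$ by replacing each probability $p/C$ by $p\,y(e,s)/C$ and moving the remaining mass to ``empty''. The relative entropy for one label is $\frac1C\sum p\,(1-y+y\ln y)+O(C^{-2})$. There are at most $\rho'DC\Lambda$ selected labels, so for large $C$,
\[
\mathrm{KL}(P'\|P)\le\big(\E Y_0+O(1/C)\big)\Lambda\le(a-3\zeta/4)\Lambda .
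\]
Given step 1, a point of $E_j$ has the required property with probability $e^{-Z_j}$. Here $Z_j$ is the sum of $\ln\frac1{1-\gamma_j(e)}$ over the non-empty outcomes $e$ of labels of level at most $s_j$. Under $P'$, the variable $Z_j$ has mean $\Lambda\,\E Y_j\le(b-\zeta)\Lambda$ and variance $O(\Lambda)$. So the event $\mathcal E$ that $Z_j\le(b-\zeta/2)\Lambda$ for all $j$ has $P'(\mathcal E)=1-o(1)$. By data processing,
\[
P'(\mathcal E)\ln\frac1{P(\mathcal E)}\le\mathrm{KL}(P'\|P)+\ln2 .
\]
Given $\mathcal E$, the agent beats $\chi$ with probability $1-o(1)$. Hence one agent beats $\chi$ with probability at least $e^{-(a-\zeta/2)\Lambda}$, and all agents fail with probability at most $\exp(-e^{\zeta\Lambda/4})$. There are only $e^{O(\Lambda^2)}$ legal selections, so a union bound completes the proof.
\end{proof}

\paragraph{The Reduction.}
A label cover instance is a bipartite multigraph with a label set $\Sigma$. Each edge carries a possibly partial map $\Sigma\to\Sigma$, its projection. A labeling of the vertices satisfies an edge if the label of the left end projects to the label of the right end. The value is the largest fraction of edges that a labeling satisfies. Dinur and Steurer \cite{DS14} proved that it is NP-hard to distinguish value $1$ from value $O(\ln^{-3}n_0)$, where $n_0$ bounds the numbers of vertices, edges and labels. (Edge weights can be rounded and replaced by parallel edges.)

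We choose constants $\xi,C,Q,C_0$ in this order, with $\xi$ small and the others large, and put $\Lambda=\lceil C_0\ln n_0\rceil$. Let $\mathcal V$ contain as many copies of each left vertex as its degree, and let $n_1=|\mathcal V|^Q$. The ground set is $[D]\times\mathcal V^Q\times\Sigma^Q$.

A \emph{probe} of a right vertex $w$ consists of a tuple $\mathbf v\in\mathcal V^Q$, a coordinate $c\in[Q]$, and an edge joining $w$ to the vertex of which $v_c$ is a copy. A \emph{test} consists of a right vertex and one probe of it for each position. In a given test, the element $(t,\mathbf v,\boldsymbol\sigma)$ \emph{hits} the pair $(p,\sigma)$ if position $p$ is in row $t$, the probe at $p$ has tuple $\mathbf v$, and its edge projects the coordinate $\sigma_c$ of $\boldsymbol\sigma$ to $\sigma$.

For every test and every agent of Lemma~\ref{lem:gadget}, we create an agent of SRMA with functions $f_1,\dots,f_N$. The value $f_j(S)$ is the fraction of points $u\in E_j$ such that $S$ hits $(u(\sigma),\sigma)$ for some $\sigma$. The weight of $f_j$ is $1/(Ns_j)$; a common factor makes all weights integers. Clearly $\epsilon\ge e^{-b\Lambda}$. The number of tests is $n_0^{O(1)}$, with an exponent independent of $C_0$, so $k\le e^{a\Lambda}$ for large $C_0$. The construction takes polynomial time.

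\begin{lemma}\label{lem:reduction}
If the label cover instance has value $1$, then all functions have $f(U)=1$ and $\opt\le n_1$. If it has value $O(\ln^{-3}n_0)$, the conclusion of Lemma~\ref{lem:gadget} holds, and $n_0$ is large, then for every permutation some agent has cost greater than $\rho\Lambda n_1$.
\end{lemma}

Theorem~\ref{thm:threshold}(i) follows from the lemma. We reject if some $f(U)<1$, and otherwise we compare the cost of a $\rho\Lambda$-approximate ordering with $\rho\Lambda n_1$.

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
Suppose that a labeling satisfies all edges. For $t=1,\dots,D$ in turn, list the $n_1$ elements $(t,\mathbf v,\boldsymbol\sigma)$ in which $\boldsymbol\sigma$ is the labeling of $\mathbf v$. Take a test whose right vertex has label $\sigma$. The first $tn_1$ elements hit $(p,\sigma)$ for all $p$ in the first $t$ rows. So $f_j$ is covered by time $t_jn_1$, where $t_j$ comes from the response drawn for $\sigma$. The agent pays at most $\frac{n_1}N\sum_jt_j/s_j\le n_1$.

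Now suppose that the value is small, and fix a permutation. An element has \emph{level} $s\in[D]$ if $s$ is the least integer such that it is among the first $\rho\Lambda n_1s$ elements. Let $n_{t,s}(\mathbf v)$ count the elements $(t,\mathbf v,\cdot)$ of level at most $s$. For uniform $\mathbf v$ we have $\E\sum_tn_{t,s}(\mathbf v)\le\rho\Lambda s$. Put $K=1+\rho D/\xi$, and call $\mathbf v$ \emph{light} if $\sum_tn_{t,D}(\mathbf v)\le K\Lambda$. At least a $(1-\xi)$-fraction of the tuples are light.

Draw a random test as follows. Let $w$ be the right end of a uniform edge. Independently for each position, choose a uniform coordinate $c$, a uniform edge at $w$, a uniform copy $v_c$ of its left end, and uniform remaining coordinates. For each probe, the pair $(\mathbf v,c)$ is marginally uniform. We show that the following two conditions hold together with positive probability.
\begin{enumerate}
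\item[(a)] All probes are light, and $\sum_pn_{\mathrm{row}(p),s}(\mathbf v_p)\le\rho'C\Lambda s$ for all $s\le D$.
\item[(b)] The elements of level at most $D$ hit no label at two different positions.
\end{enumerate}

For $g:\mathcal V^Q\to[0,1]$, let $g_c(v)=\E[g\mid v_c=v]-\E g$. The variables $g_c(v_c)$ are orthogonal projections of $g-\E g$ onto orthogonal subspaces. So Jensen's inequality gives, for one probe,
\[
\E_w\big(\E[g(\mathbf v)\mid w]-\E g\big)^2\le\frac1Q\sum_c\E g_c^2\le\frac1Q .
\]
Apply this to $\mathbf 1_{\rm light}$ and to the $D$ functions $\mathbf 1_{\rm light}\sum_tn_{t,s}/(K\Lambda)$. For large $Q$, with probability at least $1/2$ the vertex $w$ satisfies
\[
\Pr[\text{light}\mid w]\ge1-2\xi\qquad\text{and}\qquad\E\Big[\mathbf 1_{\rm light}\sum_tn_{t,s}\Bigm|w\Big]\le(\rho+\xi)\Lambda s\quad\text{for all }s\le D.
\]
For such $w$, all probes are light with probability at least $(1-2\xi)^{DC}$. Conditioned on this, the probes are still independent. The sum in (a) then has mean at most $\frac{\rho+\xi}{1-2\xi}C\Lambda s$ and variance at most $DC(K\Lambda)^2$. For small $\xi$ and large $C$, Chebyshev's inequality shows that (a) holds with overall probability at least $\frac14(1-2\xi)^{DC}$. This is a positive constant.

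Next fix positions $p\ne p'$ and define a random labeling. A left vertex puts a uniform copy of itself at a uniform coordinate $c$ of an otherwise uniform tuple $\mathbf v$. It picks a uniform element $(\mathrm{row}(p),\mathbf v,\boldsymbol\sigma)$ of level at most $D$ and takes the label $\sigma_c$. A right vertex draws a random probe of itself, picks an element for $\mathrm{row}(p')$ in the same way, and takes the projected label. Undefined choices are made arbitrarily. For a uniform edge, the two probes involved are distributed as those at $p$ and $p'$ in a random test. If both are light and a common label is hit, the edge is satisfied with probability at least $(K\Lambda)^{-2}$. So the probability that (a) holds and (b) fails is at most $(DC)^2(K\Lambda)^2\cdot O(\ln^{-3}n_0)=o(1)$.

Fix a test that satisfies (a) and (b). Give each label hit by an element of level at most $D$ its unique position, and the least level of an element that hits it. This is a legal selection, so some agent of the gadget beats it. The corresponding agent of SRMA has $f_j<1$ on the first $\rho\Lambda n_1s_j$ elements, for every $j$. Its cost therefore exceeds $\rho\Lambda n_1$.
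\end{proof}

\subsection{Tight Approximation}\label{sec:tight}

We prove Theorem~\ref{thm:threshold}(ii). Fix a winning plan $\kappa$ of rate $\rho$ and a small constant $\delta$. It suffices to achieve the ratio $(1+O(\delta))\rho\Lambda$ for large $\Lambda$. We may assume $n>\rho\Lambda$. We use Section~\ref{sec:warm} with $\pi^0$ given by Theorem~\ref{thm:main}, so that $V=O(\Lambda/\delta)$. Define the constants
\[
\rho'=(1+6\delta)\rho,\quad I=\rho'+2\delta,\quad K=1+\frac{\rho'}{\delta b},\quad N=\Big\lceil\frac{2K}{\delta^3}\Big\rceil,\quad\bar\alpha=\frac{N\rho+\delta a}b .
\]
Let $\cT$ be the set of $N$-tuples $X=(x_1,\dots,x_N)$ of demands $x_j=(f_j,s_j)$ that belong to a common agent. It has polynomial size. Call $X$ \emph{typical} if $\frac1N\sum_j\min\{t_{f_j}/s_j,K\}\le1+\delta$. By Fact~\ref{fac:basic}(ii) and Chebyshev's inequality,
\begin{equation}\label{eq:typical}
\Pr_{X\sim\mu^{\otimes N}}[X\text{ is typical}]\ge1-\frac K{N\delta^2}\ge1-\frac\delta2\qquad\text{for every }\mu\in P_i .
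\end{equation}

The algorithm never uses the plan itself, only its multipliers. The next lemma shows that they can be guessed. A \emph{table} assigns to each tuple in $\cL^N$ a vector $\alpha\in\R_{>0}^N$ with $|\alpha|\le\bar\alpha$.

\begin{lemma}\label{lem:table}
In polynomial time one can list tables such that the following holds for one of them and for some $z$ as in Lemma~\ref{lem:compare}, with the above $I$. For every layout and every typical tuple of open demands, the entry $\alpha$ for $(s_1,\dots,s_N)$ satisfies
\[
\sum_t\Gamma_\alpha\big((z(t,s_j))_j,(\gamma_{x_j}(\pi^*(t)))_j\big)\ge(1-\delta)(a+b|\alpha|).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(ii)]
We try every listed table, and analyze the correct one. Let $\alpha_X$ be its entry for the levels of $X$. Put $u_X=a+b|\alpha_X|$ and $\nu(X)=\prod_j\nu(x_j)$.

The algorithm does not know the indicator vector $y^*\in\{0,1\}^{\cT}$ of the typical tuples. It maintains an estimate $y\in[0,1]^{\cT}$, initially arbitrary. In each \emph{round} it sets $Z=\{X:y_X\ge1-2\delta\}$ and runs Algorithm~\ref{alg:insert} with
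\begin{gather*}
\Psi_q=\sum_{X\in Z}\omega_{X,q},\qquad
\omega_{X,q}(R)=2\nu(X)\,e^{b\Lambda|\alpha_X|}(1-\theta u_X)^{J-q}\prod_jd_{x_j}(R)^{\alpha_{X,j}},\\
\theta=\frac{(1-\delta)(1-3\delta)}{I\ell_H},\qquad\beta=\frac{(1+\delta)I\Lambda}{(1-\delta)(1-3\delta)}.
\end{gather*}
Here $\theta u_X<1$ because $n$ is large. Since $\theta J\ge(1+\delta)\Lambda$ and $k\le e^{a\Lambda}$, Fact~\ref{fac:basic}(i) gives $\Psi_0(\emptyset)\le2V^Ne^{-\delta a\Lambda}\le1/4$. If all steps are sound and no agent is late, Lemma~\ref{lem:insert} gives the desired ratio. Otherwise we improve $y$ in one of two ways.

\emph{Step $q$ is not sound.} Let $p$ be the distribution on $Z$ proportional to $u_X\omega_{X,q}(R)$. By \eqref{eq:lin} and Lemmas~\ref{lem:compare} and~\ref{lem:table},
\[
\Psi_q(R)-\E_s\min_e\Psi_q(R+(e,s))\ge\frac{1-\delta}{I\ell_H}\,\langle p,y^*\rangle\sum_{X\in Z}u_X\omega_{X,q}(R).
\]
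On the other hand, $\Psi_q(R)-\Psi_{q-1}(R)=\theta\sum_{X\in Z}u_X\omega_{X,q}(R)$. As the step is not sound, $\langle p,y^*\rangle<1-3\delta$, whereas $\langle p,y\rangle\ge1-2\delta$. We replace $y$ by $y-\frac\delta2p$.

\emph{All steps are sound, but an agent is late.} Take $\mu$ from Fact~\ref{fac:basic}(iii) and let $p=\mu^{\otimes N}$. Each $X$ in the support of $p$ consists of open demands, so $\omega_{X,J}(R)\ge2\nu(X)\ge2p(X)$. Since $\Psi_J(R)<1$, we get $p(Z)<1/2$, and hence $\langle p,y\rangle\le1-\delta$. By \eqref{eq:typical}, $\langle p,y^*\rangle\ge1-\delta/2$. We replace $y$ by $y+\frac\delta2p$.

In both cases we then clip $y$ to $[0,1]^{\cT}$ and start a new round. As $\|p\|_2\le1$, the quantity $\|y-y^*\|_2^2$ falls by at least $\delta^2/4$. So some round among the first $O(|\cT|/\delta^2)$ succeeds. We abandon any guess of $T$ and the table that takes longer. With approximate arithmetic, we declare a step unsound only when the computed values certify it; the other errors are absorbed as in Section~\ref{sec:warm} and by the margins above.
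\end{proof}

It remains to prove Lemma~\ref{lem:table}. The idea is that the multipliers need only depend on a bounded amount of information near each level.

\begin{proof}[Proof of Lemma~\ref{lem:table}]
\emph{Coarsening the plan.} Let $Q=\lceil\delta^{-2}\rceil$. For $s\in\cL$ and real $t>0$, put
\[
\hat s=\lceil(1+5\delta)Qs\rceil,\qquad\tilde\kappa(t,s)=\kappa(\lceil Qt\rceil,\hat s).
\]
Since $Qs\ge1/\delta$, we have $\int_0^\infty\tilde\kappa(t,s)\,dt\le\rho's$. Let $z_0=(1+\bar\alpha)\rho'/\delta$, and fix an integer $B$ with $(1+\delta)^B\ge\max\{K,z_0/\delta\}$. Extend $\ell_g$ to all $g\in\mathbb Z$, and let $g(t)$ be the index of the \emph{cell} $(\ell_{g-1},\ell_g]$ that contains $t$.

For $g\le h+B$, let $c(g,h)$ be the mean of $\tilde\kappa(\cdot,\ell_h)$ on cell $g$, rounded up to a multiple of $\delta(1+\delta)^{-B}$. For $g>h+B$, let $c(g,h)=0$. Define
\[
z(t,\ell_h)=\int_{t-1}^t\Big(c(g(t'),h)+z_0\,\mathbf 1[g(t')<h-B]\Big)\,dt'.
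\]
Both terms are non-decreasing in $h$. Moreover, $\sum_tz(t,\ell_h)\le(\rho'+\delta)\ell_h+z_0\ell_{h-B-1}\le I\ell_h$, as required.

\emph{Short responses.} Fix levels $s_j=\ell_{h_j}$. A \emph{short response} consists of numbers $r_j\in(0,K]$ with mean at most $1+\delta$, and of finitely many items $e$ with a cell $g_e$ and a vector $\gamma(e)\in[0,1]^N$. We require that $\eta_j:=1-\sum_e\gamma_j(e)\ge0$, and that $\gamma_j(e)>0$ only if $|g_e-h_j|\le B$ and $\ell_{g_e-1}\le r_js_j$. Its \emph{value} is
\begin{equation}\label{eq:short}
\sum_e\Gamma_\alpha\big((c(g_e,h_j))_j,\gamma(e)\big)+\sum_j\frac{\rho'\alpha_j\eta_j}{r_j+\delta}.
\end{equation}
Let $\alpha$ be the multipliers of the profile $(\hat s_j)_j$. We claim that every short response has value at least $a+b|\alpha|$.

Give each item the time $\lceil Qt\rceil$, with $t$ uniform in its cell. For each $j$, add a spread of mass $\eta_j$ at time $\lceil Qt\rceil$, with $t$ uniform in $(0,(r_j+\delta)s_j]$. All times used by coordinate $j$ are at most $Qs_j\big((1+\delta)(r_j+\delta)+\delta\big)$. The last factor has mean at most $1+5\delta$ over $j$, so we obtain a response to $(\hat s_j)_j$. By \eqref{eq:lin} and monotonicity, its expected gain is at most \eqref{eq:short}. The claim follows from \eqref{eq:win}.

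Also $|\alpha|\le N\rho/b$. Indeed, we can serve each $j$ by its own item at a time $t\le\hat s_j$ with $\kappa(t,\hat s_j)\le\rho$, and this response has gain at most $N\rho$. Round each $\alpha_j$ up to a positive multiple of $\delta a/(bN)$. Then $|\alpha|\le\bar\alpha$, and every short response has value at least $(1-\delta)a+b|\alpha|$. Call a vector on this grid with these two properties \emph{valid}.

\emph{Listing the tables.} The \emph{symbol} of $h$ is the vector $(c(h+d,h))_{|d|\le B}$. Its entries are bounded multiples of a constant, so the symbols come from an alphabet of constant size. The \emph{view} of $(h_1,\dots,h_N)$ records the $N$ symbols and those differences $h_j-h_{j'}$ whose absolute value is at most $2B$. There are $O(1)$ views.

An item affects the constraints and the value only through $\gamma(e)$, the offsets $g_e-h_j$ for $j$ in its support, and the corresponding entries of the symbols. Two indices $h_j$ in one support differ by at most $2B$. Hence the set of valid vectors depends only on the view. So there is a table of valid vectors that is determined by a string of $H+1=O(\log n)$ symbols and a map from views to grid vectors. We list all such strings and maps.

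\emph{Verifying the inequality.} Write $t_j=t_{f_j}$ and $\gamma_j(t)=\gamma_{x_j}(\pi^*(t))$. By \eqref{eq:sub} and monotonicity, we may decrease these numbers so that they vanish for $t>t_j$ and sum to $1$. By \eqref{eq:lin}, the left side in the lemma is the mean over $\upsilon\in[0,1)$ of $G_1+G_2$, where, with $g_t=g(t-\upsilon)$,
\[
G_1=\sum_t\Gamma_\alpha\big((c(g_t,h_j))_j,\gamma(t)\big),\qquad
G_2=\sum_t\Gamma_\alpha\big((z_0\mathbf 1[g_t<h_j-B])_j,\gamma(t)\big).
\]
Fix $\upsilon$ and put $r_j=\min\{t_j/s_j,K\}$. If $t_j/s_j>K$, set all $\gamma_j(t)$ to zero. For the other $j$, set $\gamma_j(t)$ to zero when $g_t<h_j-B$. Because the tuple is typical and $(1+\delta)^B\ge K$, what remains is a short response.

The first sum in \eqref{eq:short} is at most $G_1$. In the second sum, each $j$ with $t_j/s_j>K$ contributes at most $\rho'\alpha_j/K\le\delta b\alpha_j$. The other $j$ contribute at most $\frac{\rho'}\delta\sum\alpha_j\eta_j$ in total. This is at most $G_2$, by \eqref{eq:amgm} with $\mu'=\alpha/(1+\bar\alpha)$. Thus $G_1+G_2+\delta b|\alpha|\ge(1-\delta)a+b|\alpha|$.
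\end{proof}

\subsection{Estimating the Threshold}

\begin{proof}[Proof of Theorem~\ref{thm:estimates}]
For the upper bound, fix $\lambda\in(0,1]$ and let $M=a+b/\lambda$. The plan $\kappa(t,s)=M\kappa_\lambda(t/s)$ has rate $(1+\lambda)M$. Take $\alpha_j=1/(\lambda N)$. Given a response, apply Proposition~\ref{pro:kernel} to the uniform distribution on $[N]$ and to $r_j=t_j/s_j$. By \eqref{eq:amgm}, the gain is at least $M\sum_j\mu'_j\kappa_\lambda(t_j/s_j)\ge M=a+b|\alpha|$. So the plan wins.

For the lower bound, let $\kappa$ be a winning plan of rate $\rho$. Consider the profile $(N,\dots,N)$ of length $N>3$. By concavity and symmetry, its multipliers may be taken equal, and they are non-zero because $a>0$. Write them as $1/(\lambda N)$, where $\lambda>0$ may depend on $N$. Put $M=a+b/\lambda$ and $g(t)=\kappa(\lceil(N-3)t\rceil,N)$. Then $\int_0^\infty g\le\rho N/(N-3)$.

Let $Y$ be a random variable in $(0,2]$ with mean at most $1$, and let $F$ be its quantile function. For $\upsilon$ uniform in $(0,1)$, the numbers $Y_j=F((j-\upsilon)/N)$ have average at most $1+2/N$. So the times $\lceil(N-3)Y_j\rceil$ have average at most $N$. We may serve all coordinates by spreads at these times. Alternatively, we may serve those with $Y_j=t'$ by a single item, whose gain is at most $g(t')$. Averaging \eqref{eq:win} over $\upsilon$ gives
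\begin{equation}\label{eq:two}
\frac1\lambda\E g(Y)\ge M\qquad\text{and}\qquad g(t')+\frac1\lambda\E\big[g(Y)\mathbf 1[Y\ne t']\big]\ge M\quad\text{for all }t'>0 .
\end{equation}
Taking $Y$ constant shows that $g\ge M$ on $(0,1]$. Taking $Y$ uniform on $(0,2]$ shows that $\int g\ge2\lambda M$. If $\lambda\ge1$, this is at least $2(a+b)$, which exceeds or equals all three claimed bounds. So assume $\lambda<1$.

First let $x=\lambda/2$. For $v\in(0,\lambda]$, let $Y$ be uniform on $(0,x]$ with probability $p(v)=v/(1+v-x/2)$, and equal to $1+v$ otherwise. Its mean is $1$, so \eqref{eq:two} gives
\[
g(1+v)+\frac{p(v)}{\lambda x}\int_0^xg\ge M .
\]
Since $p$ is concave, $\int_0^\lambda p\le\lambda\,p(\lambda/2)\le\lambda x$. Integrating over $v$ and adding $\int_x^1g\ge(1-x)M$ yields
\begin{equation}\label{eq:lb1}
\int g\ge(1+\lambda/2)M .
\end{equation}
Next let $(1-x,v)$ be the unit vector in the direction $(1-\lambda,\lambda)$. Let $Y$ be uniform on $(0,x]\cup(1,1+v]$, which again has mean $1$. By \eqref{eq:two}, the integral of $g$ over this set is at least $\lambda(x+v)M$. Adding $\int_x^1g\ge(1-x)M$ yields
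\begin{equation}\label{eq:lb2}
\int g\ge\Big(\lambda+\sqrt{\lambda^2+(1-\lambda)^2}\Big)M\ge\Big(2\lambda+\frac{(1-\lambda)^2}2\Big)M .
\end{equation}
Combining \eqref{eq:lb1} and \eqref{eq:lb2} with weights $4/5$ and $1/5$ gives $\int g\ge\frac45(1+\lambda)M\ge\frac45\oPhi(a,b)$. By Cauchy--Schwarz, \eqref{eq:lb1} gives $\int g\ge(\sqrt a+\sqrt{b/2})^2$. Finally, \eqref{eq:lb2} and $M\ge a+b$ give
\[
\int g\ge2(a+b)-2a(1-\lambda)+\frac{a+b}2(1-\lambda)^2\ge2(a+b)-\frac{2a^2}{a+b}.
\]
None of these bounds depends on $\lambda$, so we may let $N\to\infty$.
\end{proof}

\section{Conclusion}

The best approximation ratio for min-max submodular ranking has order $\log k+\ln(1/\epsilon)$, with no dependence on the number of elements or on the weights. When the two logarithms grow in a fixed proportion, the threshold is $\Phi(\ln k,\ln(1/\epsilon))$ up to lower-order terms, assuming $\mathrm{NP}\not\subseteq\mathrm{BPP}$.

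Three questions remain. Our explicit bounds on $\Phi$ differ by a factor of up to $5/4$, and we do not know whether $\Phi$ has a closed form. The algorithm that approaches $\Phi$ has a running-time exponent that grows with the accuracy, unlike entropic greedy. Finally, our reduction is randomized, and it would be interesting to base it on P${}\ne{}$NP alone.

\end{document}
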